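\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Green functions and uniform rectifiability]
{A short proof of the Green function characterization of uniform rectifiability in all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

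\begin{abstract}
David and Mayboroda showed that an Ahlfors regular boundary of any integer dimension is uniformly rectifiable exactly when the Green function is, at most places and scales, close to a multiple of the distance to a plane. We prove their theorem in its full generality, starting from the definitions. The argument is simpler in three respects:
\begin{enumerate}
\item an elementary Liouville theorem replaces the comparison principle, the uniqueness of the Green function, and the convergence theory for varying domains; only interior elliptic estimates are quoted;
\item a covering argument replaces Tolsa's theorem on $\alpha$-numbers and the corona decomposition behind it; nothing is quoted from the theory of uniform rectifiability;
\item the free boundary direction comes down to Harnack's inequality in a single ball.
\end{enumerate}
\end{abstract}

\maketitle

\noindent{\bf Key words:} Uniform rectifiability, Green function, degenerate elliptic operators, Hausdorff content.

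\tableofcontents

\section{Introduction}

This paper concerns the Green function of a domain $\Omega\subset\R^n$ whose boundary may have any integer dimension. David and Mayboroda \cite{DM} discovered that the boundary is uniformly rectifiable precisely when, in most balls, the Green function looks like the distance to a plane. Our purpose is to give this theorem a short proof that rests on textbook facts only.

The original argument stands on two large theories. On the analytic side, it goes through a convergence theorem for Green functions of varying domains. This needs the boundary estimates of \cite{DFM1,DFM2} and the uniqueness of the Green function with pole at infinity, which is derived in \cite{DEM} from the comparison principle. On the geometric side, in higher codimension it needs Tolsa's theorem \cite{To} on approximation by flat measures, and through it the corona decomposition of David and Semmes \cite{DS}.

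Later work \cite{DFM3,DLM,FLM,FL} has gone in another direction. It obtains quadratic Carleson estimates for the Green function, under stronger hypotheses on the coefficients than the one below. More recently, Pathak \cite{Pa} gave a geometric argument that can replace part of the free boundary proof in codimension one. We know of no earlier proof of the whole theorem that avoids the two theories above.

Here is the setting. Throughout, $0<d<n$ are integers, and $\Omega\subset\R^n$ is a domain whose boundary $E$ is unbounded and Ahlfors regular. Thus $E$ is the support of a measure $\mu$ with
\begin{equation}\label{AR}
C_0^{-1}\le\frac{\mu(B(x,r))}{\omega_d r^d}\le C_0
\quad\text{for $x\in E$ and $r>0$,}
\end{equation}
where $\omega_d$ is the volume of the unit ball of $\R^d$. Balls are open, and $\delta(X)=\dist(X,E)$. If $d=n-1$ we also assume that $\Omega$ is one-sided NTA; this notion is recalled in Section~\ref{S2}. We fix $\alpha>0$ and consider
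\begin{equation}\label{L}
L=-\dv D^{d+1-n}A\nabla,\qquad
D(X)=\Big(\int_E|X-y|^{-d-\alpha}\,d\mu(y)\Big)^{-1/\alpha}.
\end{equation}
The real matrix $A$ is measurable, not necessarily symmetric, and elliptic: $|A(X)|\le C_e$ and $A(X)\xi\cdot\xi\ge C_e^{-1}|\xi|^2$. For $d=n-1$ this is just $L=-\dv A\nabla$.

The Green function with pole at infinity, $G=G^\infty$, satisfies
\begin{equation}\label{G}
\begin{gathered}
G\in W^{1,2}_{loc}(\Omega)\cap C(\ol\Omega),\qquad LG=0\text{ weakly in }\Omega,\\
G>0\text{ in }\Omega,\qquad G=0\text{ on }E.
\end{gathered}
\end{equation}
We use nothing else about it, so below $G$ may be any function with these properties.

\begin{definition}
A set $\cG\subset E\times(0,\infty)$ is \emph{prevalent} if its complement lies in a Borel set $\cB$ that satisfies the Carleson packing condition
$$
\int_0^r\int_{E\cap B(x,r)}\mathbf 1_{\cB}(y,t)\,\frac{d\mu(y)\,dt}{t}\le Cr^d
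\quad\text{for $x\in E$ and $r>0$.}
$$
\end{definition}

A finite intersection of prevalent sets is prevalent. So is the set $\{(x,r):(x,kr)\in\cG\}$, if $\cG$ is prevalent and $k\ge1$.

The theorem involves three families of good pairs, related to the boundary, the coefficients, and the Green function. For a $d$-plane $P$, put
$$
d_{x,r}(E,P)=\frac1r\sup_{y\in E\cap B(x,r)}\dist(y,P)+\frac1r\sup_{y\in P\cap B(x,r)}\delta(y),
$$
with $\sup\emptyset=0$.

\begin{definition}
Let $\cG_{ur}(\eps)$ be the set of $(x,r)\in E\times(0,\infty)$ such that $d_{x,r}(E,P)\le\eps$ for some $d$-plane $P$. As in \cite{DM}, $E$ is \emph{uniformly rectifiable} if $\cG_{ur}(\eps)$ is prevalent for every $\eps>0$.
\end{definition}

Next, let $\cG_{cc}(\tau,K)$ be the set of $(x,r)$ for which some constant matrix $A_0$, required to be the identity when $d<n-1$, satisfies
$$
\int_{\{X\in\Omega\cap B(x,Kr)\,:\,\delta(X)\ge r/K\}}|A(X)-A_0|\,dX\le\tau r^n.
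$$
The hypothesis on the coefficients, needed in one direction only, is
\begin{equation}\label{cc}
\cG_{cc}(\tau,K)\text{ is prevalent for all $\tau>0$ and $K\ge1$.}
\end{equation}

\begin{definition}
Let $\cG_{Gd}(\eps,M)$ be the set of $(x,r)$ for which there are a $d$-plane $P$ and $c>0$ such that
\begin{equation}\label{close}
|\dist(X,P)-c\,G(X)|\le\eps r\quad\text{for }X\in\Omega\cap B(x,Mr).
\end{equation}
The function $G$ is \emph{prevalently close to the distance to a $d$-plane} if this set is prevalent for all $\eps>0$ and $M\ge1$.
\end{definition}

We can now state the main theorem of \cite{DM} (Theorem 1.17 in the arXiv version).

\begin{theorem}\label{main}
Let $\Omega$, $L$ and $G$ be as above.
\begin{enumerate}
\item If $G$ is prevalently close to the distance to a $d$-plane, then $E$ is uniformly rectifiable.
\item If $E$ is uniformly rectifiable and \eqref{cc} holds, then $G$ is prevalently close to the distance to a $d$-plane.
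\end{enumerate}
\end{theorem}

Part (2) is Theorem~\ref{direct} below, and part (1) is Theorem~\ref{converse}. The outside tools are the interior estimates of De Giorgi, Nash and Moser, Poisson's formula, Vitali's covering lemma, and Brouwer's fixed point theorem.

From \cite{DM} we keep the idea of proving (2) by compactness, and the use of corkscrew points and Harnack chains to locate $\Omega$ on one side of a flat hypersurface. However, we take limits only away from the boundary, and we identify the limit by hand (Lemma~\ref{liouville}). The spherical averages used for this appear in \cite{DLM}.

Two other ingredients, Lemma~\ref{decay} and Theorem~\ref{flat}, are known results which \cite{DM} takes from the literature. We prove them from scratch. A reader willing to quote them needs only Lemma~\ref{liouville} and Sections~\ref{S4} and~\ref{S5}.

Lemma~\ref{decay} combines the Carleson estimate with H\"older decay at the boundary. Our proof uses Moser's logarithmic test function \cite{Mo}, a boundary Poincar\'e inequality as in \cite{DFM1}, and a one-step form of the iteration in \cite{CFMS}; see also \cite{DSS}.

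Theorem~\ref{flat} says that $\mu$ is prevalently close to a flat measure. It is a weak form of Tolsa's theorem, and is closely related to the weak constant density condition \cite{DS,Kr}. Its proof is the main new point of the paper. We cover $E$ by balls, and charge each ball the Euclidean length of the vector (flat volume, mass). Where the density of $\mu$ oscillates, merging small balls into a large one saves a definite amount, by strict convexity. The total saving cannot exceed the initial cost, and this is a Carleson estimate. The closest earlier result that we know is the packing estimate for Hausdorff contents of Azzam and Hyde \cite{AH}. To bound the flat volume from below we use a crude version of Reifenberg's construction \cite{Re,DT}, in which barycenters take the place of projections.

\section{The Green function near the boundary and in the flat case}\label{S2}

We call a constant \emph{structural} if it depends only on $n$, $d$, $\alpha$, $C_0$, $C_e$ and the NTA constants. Unless we say otherwise, $C$ denotes such a constant, and subscripts indicate any further dependence.

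By \eqref{AR}, $\mu(B(z,t))\le Ct^d$ for every $z\in\R^n$, and $E\cap B(z,r)$ can be covered by $C(r/t)^d$ balls of radius $t\le r$. Hence $\{X\in B(z,r):\delta(X)<t\}$ has volume at most $Ct^{n-d}r^d$. Dyadic summation gives
\begin{gather}
C_s^{-1}\delta(X)^{-s}\le\int_E|X-y|^{-d-s}d\mu(y)\le C_s\delta(X)^{-s}\quad(s>0),\label{int1}\\
\int_{B(z,r)}\delta^{-s}\,dX\le C_sr^{n-s}\quad(0\le s<n-d).\label{int2}
\end{gather}
In particular, $D$ is comparable to $\delta$. So on $B(X,3\delta(X)/4)$, $X\in\Omega$, the operator $L$ is a multiple of a uniformly elliptic one, and the classical interior theory applies \cite[Chapter 8]{GT}. It gives Harnack's inequality
\begin{equation}\label{harnack}
\sup_{B(X,\delta(X)/2)}u\le C\inf_{B(X,\delta(X)/2)}u
\end{equation}
for nonnegative solutions in $B(X,\delta(X))$. It also bounds the local H\"older and $W^{1,2}$ norms of a solution in terms of its supremum.

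The one-sided NTA condition has two parts. First, each ball $B(x,r)$ centered on $E$ contains a \emph{corkscrew point}, that is, a point $X\in\Omega$ with $\delta(X)\ge r/C$. Second, if $X,Y\in\Omega$, $m=\min(\delta(X),\delta(Y))$ and $|X-Y|\le Mm$, then a path in $\Omega$ of length at most $C_Mm$ joins $X$ to $Y$ and stays at distance at least $m/C_M$ from $E$. Harnack's inequality along this \emph{Harnack path} gives $G(X)\le C_MG(Y)$.

When $d<n-1$, both properties are automatic and $\Omega=\R^n\sm E$. We recall the argument of \cite{DFM1}. Given $X,Y\notin E$ with $|X-Y|\le Mm$, consider the segments $[X+v,Y+v]$, where $v\perp Y-X$ and $|v|\le m/2$. Let $0<\tau<1/2$, and cover $E\cap B(X,(M+1)m)$ by $C_M\tau^{-d}$ balls of radius $\tau m$. We see that the $v$ whose segment comes within $\tau m$ of $E$ form a set of $(n-1)$-measure at most $C_M\tau^{n-1-d}m^{n-1}$. For $\tau$ small some $v$ lies outside this set, and the broken line $X,X+v,Y+v,Y$ is the required path. Thus $\R^n\sm E$ is connected and equals $\Omega$. Corkscrew points then exist by the volume bound above.

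\begin{lemma}\label{decay}
Suppose that $0\in E$ and that $G(X_0)=1$ at a corkscrew point $X_0$ for $B(0,1)$. There is a structural $\beta>0$ such that $G\le C_R\,\delta^\beta$ on $\Omega\cap B(0,R)$ for every $R\ge1$.
\end{lemma}

\begin{proof}
We first find a structural $c_1\in(0,1)$ such that
\begin{equation}\label{onestep}
G(X)\le(1-c_1)\sup_{\Omega\cap B(X,4\delta(X))}G\quad\text{for }X\in\Omega.
\end{equation}
For this step, translate and dilate so that $X=0$ and $\delta(X)=1$. Let $m$ be any number larger than the supremum. On $\Omega\cap B(0,4)$, put $v=1-G/m$ and $f=\max(0,-\log 2v)$. Then $f$ vanishes near $E$, and we extend it by zero to $B(0,4)$.

Take $\varphi\in C_c^\infty(B(0,4))$ with $\varphi=1$ on $B(0,2)$. The function $\varphi^2(1/v-2)_+$ has compact support in $\Omega$, so we may use it to test the equation $Lv=0$. With $w=\delta^{d+1-n}$, this gives $\int\varphi^2|\nabla f|^2w\le C\int|\varphi||\nabla f||\nabla\varphi|\,w$. By Cauchy--Schwarz and \eqref{int2},
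$$
\int_{B(0,2)}|\nabla f|^2w\le C.
$$
If $y\in E\cap B(0,2)$, then $f=0$ near $y$, and integration along rays from $y$ yields
$$
\int_{B(0,1/2)}f\le C\int_{B(0,2)}\frac{|\nabla f(Y)|}{|Y-y|^{n-1}}\,dY
\le C\int_{B(0,2)}\frac{|\nabla f(Y)|}{|Y-y|^{n-3/4}}\,dY.
$$
Average in $y$ with respect to $\mu$, noting that $\mu(B(0,2))\ge1/C$. Then use \eqref{int1}, Cauchy--Schwarz and \eqref{int2}:
$$
\int_{B(0,1/2)}f\le C\int_{B(0,2)}|\nabla f|\,\delta^{d+\frac34-n}
\le C\Big(\int_{B(0,2)}\delta^{d+\frac12-n}\Big)^{1/2}\le C.
$$
So $v\ge1/C$ somewhere in $B(0,1/2)$, and $v(0)\ge c_1$ by \eqref{harnack}. This proves \eqref{onestep}.

Return to the original coordinates. There is a structural $\gamma>0$ such that
\begin{equation}\label{growth}
G(X)\le C_R\,\delta(X)^{-\gamma}\quad\text{for }X\in\Omega\cap B(0,2R).
\end{equation}
Indeed, let $y\in E$ be nearest to $X$, and choose corkscrew points for the balls $B(y,2^j\delta(X))$, $j\ge1$, until the radius reaches $2R$. Passing from $X$ to the first point, or from one point to the next, costs a structural factor. Passing from the last one to $X_0$ costs a factor $C_R$.

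Choose $\beta,\kappa\in(0,1/4)$ so small that $5^\beta(1-4\kappa)^{-\gamma-\beta}(1-c_1)<1$. Put $h(X)=2R-|X|$. For $\sigma>0$, the function
$$
Q=G\,h^{\gamma+\beta}(\delta+\sigma)^{-\beta}
$$
vanishes on the boundary of $\Omega\cap B(0,2R)$, so it has a positive maximum at an interior point $Z$.

Suppose that $\delta(Z)\le\kappa h(Z)$. On $\Omega\cap B(Z,4\delta(Z))$ we then have $h\ge(1-4\kappa)h(Z)$ and $\delta+\sigma\le5(\delta(Z)+\sigma)$. Since $Q\le Q(Z)$, it follows that $G\le5^\beta(1-4\kappa)^{-\gamma-\beta}G(Z)$ there, which contradicts \eqref{onestep}. Hence $\delta(Z)>\kappa h(Z)$, and $Q(Z)\le C_R$ by \eqref{growth}. Since $h\ge1$ on $B(0,R)$, the lemma follows when we let $\sigma\to0$.
\end{proof}

We now solve the flat problem. Let $P$ be a $d$-plane and $\rho=\dist(\cdot,P)$. Let $H$ be a component of $\R^n\sm P$, so that $H$ is a half space if $d=n-1$, and $H=\R^n\sm P$ otherwise.

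\begin{lemma}\label{liouville}
Let $A_0$ be a constant elliptic matrix, with $A_0=I$ if $d<n-1$. Suppose that $u\in C(\ol H)$ is nonnegative, vanishes on $P$, and solves $\dv\rho^{d+1-n}A_0\nabla u=0$ weakly in $H$. Then $u$ is a multiple of $\rho$.
\end{lemma}

\begin{proof}
We may assume that $0\in P$. The case $d=n-1$ is classical. Only the symmetric part of $A_0$ matters, so after a linear change of variables $u$ is harmonic. Extend it by odd reflection, and write $\zeta^*$ for the mirror image of $\zeta$. For $X\in H$ and $R>2|X|$, Poisson's formula reads
$$
u(X)=c_n\frac{R^2-|X|^2}{R}\int_{H\cap\partial B(0,R)}
\big(|X-\zeta|^{-n}-|X-\zeta^*|^{-n}\big)u(\zeta)\,d\zeta.
$$
Since $|X-\zeta^*|^2-|X-\zeta|^2=4\rho(X)\rho(\zeta)$, the difference in parentheses is $2n\rho(X)\rho(\zeta)R^{-n-2}(1+O(|X|/R))$. As $u\ge0$, we get $u(X)/\rho(X)=c_R(1+O(|X|/R))$, with $c_R$ independent of $X$. Letting $R\to\infty$, we see that $u/\rho$ is constant.

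Now let $d<n-1$. The coefficients are smooth in $H$, and so is $u$. In the cylindrical coordinates $(x,\rho,\xi)\in\R^d\times(0,\infty)\times S^{n-d-1}$, the equation becomes
$$
\Delta_xu+\partial_\rho^2u+\rho^{-2}\Delta_\xi u=0.
$$
The mean of $u$ in $\xi$ is therefore harmonic in a half space of $\R^{d+1}$. By the first case, it equals $c\rho$ for some $c\ge0$.

Let $m=\inf_Hu/\rho$. Then $v=u-m\rho$ is a nonnegative solution, with mean $(c-m)\rho$. The sphere $S^{n-d-1}$ is connected, so Harnack's inequality gives $v\ge C^{-1}(c-m)\rho$. By the definition of $m$, this forces $c=m$. Thus $v$ has mean zero, and $v=0$.
\end{proof}

\section{Prevalent flatness of $\mu$ when $E$ is uniformly rectifiable}\label{S3}

This section involves no PDE, and it is really needed only when $d<n-1$, since otherwise $L$ does not depend on $\mu$.

Let $\cG_\mu(\eps)$ be the set of $(x,r)$ for which there are a $d$-plane $P$ and $\theta\in[C_0^{-1},C_0]$ such that $d_{x,r}(E,P)\le\eps$ and
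\begin{equation}\label{alpha}
\Big|\int\psi\,d\mu-\theta\int_P\psi\,d\H^d\Big|\le\eps r^{d+1}
\end{equation}
for every $1$-Lipschitz function $\psi$ that vanishes outside $B(x,r)$. By compactness of the relevant sets of planes and densities, $\cG_\mu(\eps)$ and $\cG_{ur}(\eps)$ are closed. So no measurability problem will arise.

\begin{theorem}\label{flat}
If $E$ is uniformly rectifiable, then $\cG_\mu(\eps)$ is prevalent for every $\eps>0$.
\end{theorem}

We begin by filling the holes of $E$. Call a ball $B(y,t)$ centered on $E$ \emph{rough} if $(y,t)\notin\cG_{ur}(1/16)$. Let $F_s$ be the union of $E$ and all the rough balls of radius at most $s$.

\begin{lemma}\label{push}
For each $s>0$ there is a continuous map $f:\R^n\to\R^n$ such that $|f(z)-z|\le s/2$ for all $z$, and $f(z)\in F_s$ whenever $\delta(z)\le s/8$.
\end{lemma}

\begin{proof}
For $t>0$, put $\phi_t(z,y)=(t/4-|y-z|)_+$ and $m_t(z)=\int\phi_t(z,y)\,d\mu(y)$. By \eqref{AR}, there is $c>0$ such that $m_t(z)\ge ct^{d+1}$ when $\delta(z)\le t/8$. The map
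$$
\Pi_t(z)=z+\frac{1}{\max(m_t(z),ct^{d+1})}\int(y-z)\,\phi_t(z,y)\,d\mu(y)
$$
is continuous on $\R^n$ and moves points by at most $t/4$.

Suppose that $\delta(z)\le t/8$, and let $y\in E$ be nearest to $z$. Then $\Pi_t(z)$ is a barycenter of points of $E\cap B(y,3t/8)$. We claim that
\begin{equation}\label{improve}
\delta(\Pi_t(z))\le t/16\quad\text{unless $B(y,t)$ is rough.}
\end{equation}
Indeed, let $d_{y,t}(E,P)\le1/16$. By convexity, $\dist(\Pi_t(z),P)$ is at most the first supremum in the definition of $d_{y,t}(E,P)$. The projection of $\Pi_t(z)$ on $P$ then lies in $B(y,t)$, so its distance to $E$ is at most the second supremum. The sum of the two is at most $t/16$.

Now put $t_j=2^{-j}s$, $z_0=z$ and $z_{j+1}=\Pi_{t_j}(z_j)$. The $z_j$ converge, uniformly in $z$, to a limit $f(z)$ with $|f(z)-z_j|\le t_j/2$. Let $\delta(z)\le s/8$. If $\delta(z_j)\le t_j/8$ for all $j$, then $f(z)\in E$. Otherwise there is a $j$ with $\delta(z_j)\le t_j/8$ and $\delta(z_{j+1})>t_j/16$. By \eqref{improve}, some ball $B(y,t_j)$ with $|y-z_j|\le t_j/8$ is rough, and it contains $f(z)$.
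\end{proof}

Define the \emph{cost} of a ball $B\subset\R^n$ of radius $t$ by
$$
g(B)=\big((\omega_dt^d)^2+\mu(B)^2\big)^{1/2},
$$
so that $g(B)\le Ct^d$. For $S\subset\R^n$, let $\cM_s(S)$ be the infimum of $\sum_ig(B_i)$ over the countable covers of $S$ by balls of radius at most $5s$. The next lemma says that where $E$ is flat but $\mu$ is not, one large ball is cheaper than many small ones.

\begin{lemma}\label{gain}
Given $\eps>0$, there is $\eta\in(0,1/20)$, depending only on $\eps$, $n$, $d$ and $C_0$, such that for all $(x,r)\in\cG_{ur}(\eta/8)\sm\cG_\mu(\eps)$,
$$
\cM_{\eta r}\big(F_{\eta r}\cap B(x,(1-10\eta)r)\big)>g(B(x,r))+\eta r^d.
$$
\end{lemma}

\begin{proof}
We may assume that $r=1$. Put $B=B(x,1)$ and $B'=B(x,1-10\eta)$, and let $d_{x,1}(E,P)\le\eta/8$. If the inequality fails, we can cover $F_\eta\cap B'$ by balls $B_i=B(z_i,r_i)$ with $r_i\le5\eta$ and
\begin{equation}\label{cheap}
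\sum_ig(B_i)\le g(B)+2\eta\le C.
\end{equation}
We shall deduce \eqref{alpha} with $\theta=\mu(B)/\omega_d$. For $\eta\le\eps$, this contradicts $(x,1)\notin\cG_\mu(\eps)$.

Let $\pi$ be the orthogonal projection on $P$, and let $T=P\cap B(x,1-11\eta)$. We claim that
\begin{equation}\label{onto}
T\subset\bigcup_i\big(\pi(B_i)\cap B(z_i,6\eta)\big).
\end{equation}
Take $f$ from Lemma~\ref{push} with $s=\eta$, and let $p\in T$. The continuous map $q\mapsto p+q-\pi(f(q))$ sends the disk $P\cap\ol B(p,\eta/2)$ into itself. By Brouwer's theorem it has a fixed point $q$, and then $\pi(f(q))=p$. Since $q\in P\cap B$, we have $\delta(q)\le\eta/8$, so $f(q)\in F_\eta$. Also $|f(q)-p|\le\eta$, so $f(q)\in B'$. Hence $f(q)$ lies in some $B_i$, and \eqref{onto} follows.

Next we check that the margins are negligible:
\begin{equation}\label{margin}
\omega_d-C\eta\le\H^d(T)\le\H^d(P\cap B)\le\omega_d,\qquad\mu(B\sm B')\le C\eta.
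\end{equation}
The first bounds hold because $\dist(x,P)\le\eta/8$. For the last one, note that $E\cap B\sm B'$ lies within $12\eta$ of the unit sphere of $P$ centered at $\pi(x)$. It can therefore be covered by $C\eta^{1-d}$ balls of radius $\eta$.

Let $\psi$ be as in \eqref{alpha}, so that $|\psi|\le1$. For $\lambda=\pm\sqrt\eta$, set
$$
h_1=\frac{1-\lambda\theta\psi}{\sqrt{1+\theta^2}},\qquad
h_2=\frac{\theta+\lambda\psi}{\sqrt{1+\theta^2}}.
$$
If $\sqrt\eta\le1/C_0$, these functions are nonnegative and $1$-Lipschitz, and $h_1^2+h_2^2=1+\lambda^2\psi^2\le1+\eta$. By \eqref{margin}, \eqref{onto}, Cauchy--Schwarz in $\R^2$ and \eqref{cheap},
\begin{align*}
\int_{P\cap B}h_1\,d\H^d+\int_Bh_2\,d\mu
&\le\int_Th_1\,d\H^d+\int_{B'}h_2\,d\mu+C\eta\\
&\le\sum_i\big(h_1(z_i)\,\omega_dr_i^d+h_2(z_i)\,\mu(B_i)\big)+C\eta\\
&\le(1+\eta)\sum_ig(B_i)+C\eta\le g(B)+C\eta.
\end{align*}
On the other hand, $\mu(B)=\theta\omega_d$ and $g(B)=\omega_d\sqrt{1+\theta^2}$. So by \eqref{margin} the left-hand side is at least
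$$
g(B)-C\eta+\frac{\lambda}{\sqrt{1+\theta^2}}\Big(\int\psi\,d\mu-\theta\int_P\psi\,d\H^d\Big).
$$
Using both signs of $\lambda$, we obtain \eqref{alpha} with $C\sqrt\eta$ in place of $\eps$. It remains to choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Let $\eta$ be as in Lemma~\ref{gain}. Since $\cG_{ur}(\eta/8)$ is prevalent, it is enough to prove the packing condition for the set $\cB=\cG_{ur}(\eta/8)\sm\cG_\mu(\eps)$. Fix $B_0=B(x_0,R)$ with $x_0\in E$. Let $\cB'$ be the complement of $\cG_{ur}(1/64)$, and put
$$
\sigma(a,b)=\int_a^b\int_{E\cap4B_0}\mathbf 1_{\cB'}(y,t)\,\frac{d\mu(y)\,dt}{t}.
$$
Then $\sigma(0,4R)\le CR^d$. In this proof $C$ also depends on the packing constant of $\cB'$.

We first estimate the cost of the holes. Let $0\le a<b\le R$, and let $U(a,b)$ be the union of the rough balls that meet $2B_0$ and have radius in $(a,b]$. Vitali's lemma selects disjoint balls $B(y_i,t_i)\subset4B_0$ among them such that the $B(y_i,5t_i)$ cover $U(a,b)$. If $y\in E\cap B(y_i,t_i)$ and $2t_i\le t\le4t_i$, then $d_{y_i,t_i}(E,P)\le4\,d_{y,t}(E,P)$ for every $P$. Thus the disjoint boxes $(E\cap B(y_i,t_i))\times[2t_i,4t_i]$ lie in $\cB'$, and
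\begin{equation}\label{holes}
\cM_b(U(a,b))\le C\sum_it_i^d\le C\sigma(2a,4b).
\end{equation}
For $0<r\le R$, put $\Phi(r)=\cM_r(F_r\cap2B_0)$. We can cover $E\cap2B_0$ by $C(R/r)^d$ balls of radius $r$, so \eqref{holes} with $a=0$ gives
\begin{equation}\label{bounded}
\Phi(r)\le CR^d.
\end{equation}

Now let $Z_r=\{x\in E\cap B_0:(x,r)\in\cB\}$. Choose a maximal family of disjoint balls $B(x_j,r)$, $1\le j\le N$, centered on $Z_r$. They lie in $2B_0$, and $\mu(Z_r)\le CNr^d$.

Take any cover of $F_{\eta r}\cap2B_0$ by balls of radius at most $5\eta r$. For each $j$, the members that meet $B(x_j,(1-10\eta)r)$ are contained in $B(x_j,r)$. By Lemma~\ref{gain}, their total cost exceeds $g(B(x_j,r))+\eta r^d$. Replace them by the single ball $B(x_j,r)$. After doing this for all $j$, we still cover $F_{\eta r}\cap2B_0$, and we have saved at least $N\eta r^d$. Adding a cover of $U(\eta r,r)$, we get a cover of $F_r\cap2B_0$. By \eqref{holes}, this shows that
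$$
C^{-1}\eta\,\mu(Z_r)\le\Phi(\eta r)-\Phi(r)+C\sigma(2\eta r,4r).
$$

Fix $s\in(\eta R,R]$, and sum this over $r=\eta^ks$, $k\ge0$. The terms in $\Phi$ telescope, and the intervals $(2\eta r,4r)$ overlap at most twice. So \eqref{bounded} gives $\sum_k\mu(Z_{\eta^ks})\le C\eta^{-1}R^d$. Finally,
$$
\int_0^R\mu(Z_r)\,\frac{dr}r=\int_{\eta R}^R\sum_{k\ge0}\mu(Z_{\eta^ks})\,\frac{ds}s
\le C\eta^{-1}\log(1/\eta)\,R^d,
$$
which is the packing condition for $\cB$.
\end{proof}

\section{Prevalent closeness of $G$ to the distance to a plane}\label{S4}

We can now prove the direct part of Theorem~\ref{main}, in all codimensions at once.

\begin{theorem}\label{direct}
If $E$ is uniformly rectifiable and \eqref{cc} holds, then $\cG_{Gd}(\eps,M)$ is prevalent for all $\eps>0$ and $M\ge1$.
\end{theorem}

\begin{proof}
By \eqref{cc} and Theorem~\ref{flat}, each of the sets
$$
\cG_k=\big\{(x,r)\in\cG_{cc}(1/k,k):(x,kr)\in\cG_\mu(k^{-d-2})\big\},\qquad k\ge1,
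$$
is prevalent. So it suffices to show that $\cG_k\subset\cG_{Gd}(\eps,M)$ for some $k$. Suppose instead that for each $k$ there is $(x_k,r_k)\in\cG_k\sm\cG_{Gd}(\eps,M)$.

Translate and dilate so that $(x_k,r_k)$ becomes $(0,1)$, and divide the image of $\mu$ by $r_k^d$. Call the resulting objects $\Omega_k$, $E_k$, $\mu_k$, $\delta_k$, $D_k$ and $A_k$. The structural constants do not change. Let $X_k\in\Omega_k$ be a corkscrew point for $B(0,1)$, and let $u_k$ be the rescaled $G$, normalized by $u_k(X_k)=1$. We pass to subsequences freely.

\smallskip
\noindent{\bf The boundaries.} There are planes $P_k$ and densities $\theta_k\in[C_0^{-1},C_0]$ such that $d_{0,k}(E_k,P_k)\le k^{-2}$ and
$$
\Big|\int\psi\,d\mu_k-\theta_k\int_{P_k}\psi\,d\H^d\Big|\le\frac1k
$$
for all $1$-Lipschitz $\psi$ that vanish outside $B(0,k)$. We may assume that $P_k\to P$, $\theta_k\to\theta$ and $X_k\to X_\infty$. Then $\delta_k\to\rho=\dist(\cdot,P)$ locally uniformly in $\R^n$, the $\mu_k$ converge weakly to $\theta\H^d|_P$, and $\rho(X_\infty)>0$.

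Let $H$ be the component of $\R^n\sm P$ that contains $X_\infty$. A compact subset of $H$ is contained in a connected one that includes a neighborhood of $X_\infty$. For $k$ large, the latter contains $X_k$ and misses $E_k$, so it lies in $\Omega_k$. Moreover,
\begin{equation}\label{side}
\text{every limit point of a sequence $Y_k\in\Omega_k$ lies in $\ol H$.}
\end{equation}
This is trivial if $d<n-1$. If $d=n-1$ and $Y_k\to Y\notin\ol H$, the Harnack paths from $X_k$ to $Y_k$ stay in a fixed ball and at a fixed distance from $E_k$. But they cross $P$, where $\delta_k\to0$ locally uniformly, a contradiction.

\smallskip
\noindent{\bf The coefficients.} Locally uniformly in $H$,
$$
\int|X-y|^{-d-\alpha}d\mu_k(y)\longrightarrow
\theta\int_P|X-y|^{-d-\alpha}d\H^d(y)=c\,\rho(X)^{-\alpha},
$$
with $c>0$. This follows from weak convergence, because $E_k$ stays away from $X$ and the tails are uniformly small by \eqref{AR}. So $D_k$ tends to a positive multiple of $\rho$.

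The definition of $\cG_{cc}$ provides constant matrices $A_{0,k}$ with $A_k-A_{0,k}\to0$ in $L^1_{loc}(H)$. They are bounded, since the $A_k$ are, so we may assume that they converge to some $A_0$. This matrix is elliptic, as the limit of the $A_k$, and $A_0=I$ if $d<n-1$. The matrices $a_k=D_k^{d+1-n}A_k$ are locally uniformly bounded in $H$. Hence they converge in $L^2_{loc}(H)$ to a positive multiple of $\rho^{d+1-n}A_0$.

\smallskip
\noindent{\bf The solutions.} By Lemma~\ref{decay},
\begin{equation}\label{small}
0\le u_k\le C_R\,\delta_k^\beta\quad\text{on }\Omega_k\cap B(0,R).
\end{equation}
By the interior estimates, we may assume that $u_k\to u$ locally uniformly in $H$ and weakly in $W^{1,2}_{loc}(H)$. For $\varphi\in C_c^\infty(H)$, the identity $\int\nabla u_k\cdot a_k^T\nabla\varphi=0$ pairs a weakly convergent sequence with a strongly convergent one. In the limit, $\dv\rho^{d+1-n}A_0\nabla u=0$ in $H$. Also $u(X_\infty)=1$, and $0\le u\le C_R\,\rho^\beta$ on $H\cap B(0,R)$. Lemma~\ref{liouville} now gives $\rho=c'u$ on $H$, with $c'=\rho(X_\infty)$.

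Since $(x_k,r_k)\notin\cG_{Gd}(\eps,M)$, there are points $Y_k\in\Omega_k\cap B(0,M)$ with
$$
|\rho(Y_k)-c'u_k(Y_k)|>\eps.
$$
By \eqref{side}, we may assume that $Y_k\to Y\in H\cup P$. If $Y\in H$, the left-hand side tends to $0$ by locally uniform convergence. If $Y\in P$, both of its terms tend to $0$, by \eqref{small}. This contradiction ends the proof.
\end{proof}

\begin{remark}
Nothing changes in the compactness argument if $\Omega$, $\mu$, $A$ and $G$ vary with $k$, as long as the structural constants are fixed. So the packing constant in Theorem~\ref{direct} depends only on $\eps$, $M$, the structural constants, and the packing constants in the hypotheses.
\end{remark}

\section{The free boundary direction}\label{S5}

Here $A$ is any elliptic matrix. Part (1) of Theorem~\ref{main} is an immediate consequence of the following inclusion.

\begin{theorem}\label{converse}
There is a structural constant $C$ such that $\cG_{Gd}(\eps,2)\subset\cG_{ur}(C\eps)$ for all sufficiently small $\eps>0$.
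\end{theorem}

\begin{proof}
Let $x$, $r$, $P$ and $c$ satisfy \eqref{close} with $M=2$. Since $G$ vanishes continuously on $E$,
\begin{equation}\label{slab}
\dist(y,P)\le\eps r\quad\text{for }y\in E\cap B(x,2r).
\end{equation}
It remains to show that $\delta(Y)\le C\eps r$ for $Y\in P\cap B(x,r)$. Note that $\delta(Y)<r$.

If $Y\in\Omega$, move from $Y$ a distance $\delta(Y)/3$ in a direction normal to $P$. We reach a point $Y'\in\Omega\cap B(x,2r)$, and by \eqref{close} and \eqref{harnack},
$$
\delta(Y)/3-\eps r\le c\,G(Y')\le Cc\,G(Y)\le C\eps r,
$$
as needed. If $Y\in E$, there is nothing to prove.

The only other case is $Y\notin\ol\Omega$, and then $d=n-1$. The set $\{X\in B(x,2r):\dist(X,P)>\eps r\}$ consists of two convex pieces, which miss $E$ by \eqref{slab}. By the corkscrew condition, $\Omega\cap B(x,2r)$ contains a ball of radius $r/C$. For $\eps$ small this ball meets one of the two pieces, which therefore lies in $\Omega$. That piece contains a point at distance $2\eps r$ from $Y$, and the segment from $Y$ to this point meets $E$. Hence $\delta(Y)\le2\eps r$.
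\end{proof}

\begin{thebibliography}{CFMS}

\bibitem[AH]{AH} J. Azzam and M. Hyde, \emph{The weak lower density condition and uniform rectifiability}, arXiv:2005.02030.

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem[DEM]{DEM} G. David, M. Engelstein and S. Mayboroda, \emph{Square functions, non-tangential limits and harmonic measure in co-dimensions larger than one}, arXiv:1808.08882.

\bibitem[DFM1]{DFM1} G. David, J. Feneuil and S. Mayboroda, \emph{Elliptic theory for sets with higher co-dimensional boundaries}, Mem. Amer. Math. Soc. 274 (2021).

\bibitem[DFM2]{DFM2} G. David, J. Feneuil and S. Mayboroda, \emph{Elliptic theory in domains with boundaries of mixed dimension}, Ast\'erisque 442 (2023).

\bibitem[DFM3]{DFM3} G. David, J. Feneuil and S. Mayboroda, \emph{Green function estimates on complements of low-dimensional uniformly rectifiable sets}, arXiv:2101.11646.

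\bibitem[DLM]{DLM} G. David, L. Li and S. Mayboroda, \emph{Carleson estimates for the Green function on domains with lower dimensional boundaries}, arXiv:2107.08101.

\bibitem[DM]{DM} G. David and S. Mayboroda, \emph{Approximation of Green functions and domains with uniformly rectifiable boundaries of all dimensions}, Adv. Math. 410 (2022); arXiv:2010.09793.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem[DT]{DT} G. David and T. Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[DSS]{DSS} D. De Silva and O. Savin, \emph{On the boundary Harnack principle in H\"older domains}, arXiv:2005.03079.

\bibitem[FL]{FL} J. Feneuil and L. Li, \emph{A Green function characterization of uniformly rectifiable sets of any codimension}, Adv. Math. 430 (2023).

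\bibitem[FLM]{FLM} J. Feneuil, L. Li and S. Mayboroda, \emph{Green functions and smooth distances}, arXiv:2211.05318.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Kr]{Kr} J. Krandel, \emph{Weak Carleson conditions in uniformly rectifiable metric spaces: the WCD and alpha numbers}, arXiv:2403.14479.

\bibitem[Mo]{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem[Pa]{Pa} A. Pathak, \emph{Weak geometric lemma for ADR boundary of a uniform domain implies uniform rectifiability}, arXiv:2607.27114.

\bibitem[Re]{Re} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. 104 (1960), 1--92.

\bibitem[To]{To} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. 98 (2009), 393--426.

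\end{thebibliography}

\end{document}
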